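\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\BH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\lap}{\lessapprox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The sharp oversampling rate in phase retrieval]{Stability in Phase Retrieval: The Sharp Oversampling Rate for the Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the condition number $\beta_A$ of the map $x\mapsto|Ax|$, where $A\in\BH^{m\times d}$ and $\BH\in\{\R,\C\}$. Xia, Xu and Xu proved that $\beta_A\ge\beta_0$, with $\beta_0=\sqrt{\pi/(\pi-2)}$ over $\R$ and $\beta_0=\sqrt{4/(4-\pi)}$ over $\C$. We show that for every $K$ and every matrix with $m\le d^K$ rows,
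\[
\beta_A\ \ge\ \beta_0+c_K\sqrt{d/m}.
\]
Both the rate and the range are optimal. Gaussian matrices attain this rate, and the smallest condition number is $\beta_0+o(\sqrt{d/m})$ as soon as $\log m/\log d\to\infty$. The exponent $1/2$ remains sharp whenever $\log m=o(d)$. The main tool is a sharp comparison between the circumradius and the mean width of a zonotope. It also shows that embedding $\ell_2^n$ in $\ell_1^m$ with distortion $1+\eps$ requires $m\ge c_Kn/\eps^2$ when $n$ is large and $\eps\ge n^{-K}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Phase retrieval}
Let $\BH\in\{\R,\C\}$, $d\ge2$ and $A=(a_1,\dots,a_m)^*\in\BH^{m\times d}$. Phase retrieval asks for a vector $x\in\BH^d$, up to a unimodular factor, given only
\[
|Ax|=(|a_1^*x|,\dots,|a_m^*x|)^T .
\]
A number of generic measurements linear in $d$ determines $x$. This paper is about how much stability further measurements can buy.

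\subsection{Stability property of phase retrieval}
Put $\dist(x,y)=\min_{|c|=1}\|x-cy\|$. Let $L_A$ and $U_A$ be the best constants in
\[
L_A\dist(x,y)\le\big\||Ax|-|Ay|\big\|\le U_A\dist(x,y),\qquad x,y\in\BH^d .
\]
The \emph{condition number} is $\beta_A=U_A/L_A$, with $\beta_A=\infty$ if $L_A=0$. We write $\beta_{m,d}$ for its infimum over $\BH^{m\times d}$. The main theorem of Xia, Xu and Xu \cite{XXX} is the bound
\[
\beta_{m,d}\ge\beta_0:=(1-\kappa_\BH)^{-1/2},\qquad \kappa_\R=2/\pi,\quad\kappa_\C=\pi/4 .
\]
They also showed that Gaussian matrices approach $\beta_0$ as $m/d\to\infty$. This leaves two questions.

\medskip
\noindent Question I.\quad How small can $\beta_{m,d}-\beta_0$ be, in terms of $m$ and $d$?

\smallskip
\noindent Question II.\quad Can a carefully designed matrix approach $\beta_0$ faster than a Gaussian one?

\subsection{Our contribution}
Let $m/d$ exceed a suitable absolute constant, and put $K=\log m/\log d$. Theorems \ref{th:lower} and \ref{th:upper} give, over both fields,
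\begin{equation}\label{eq:main}
c_K\sqrt{\frac dm}\ \le\ \beta_{m,d}-\beta_0\ \le\ \frac{C}{K^{1/3}}\sqrt{\frac dm}.
\end{equation}
Here $C$ is absolute and $c_K>0$ is nonincreasing in $K$. Thus the gap has order $\sqrt{d/m}$ exactly when $m$ is polynomial in $d$. In that range Question I is answered up to a constant factor. The answer to Question II is then negative, because a Gaussian matrix has $\beta_A\le\beta_0+C\sqrt{d/m}$ with high probability.

For larger $m$, Theorem \ref{th:beyond} and \eqref{eq:main} yield
\[
\beta_{m,d}-\beta_0=(d/m)^{1/2+o(1)}\qquad\text{if } m/d\to\infty\text{ and }\log m=o(d).
\]
Theorem \ref{th:beyond} also gives $\beta_{m,d}-\beta_0\ge c\,m^{-1-1/(d-2)}$ for all $m$ and all $d\ge3$. We do not determine the exact order for superpolynomial $m$. The exponent remains open for $m\ge e^{cd}$, and in particular for fixed $d\ge3$. We make no attempt to optimize $c_K$.

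\subsection{Related work}
\subsubsection{Condition numbers}
The identity $U_A=\|A\|$ is proved in \cite{BCMN,BW,AG}, and \cite{AAFG} shows that $L_A$ is attained on orthogonal pairs. Over $\R$, the paper \cite{XXX} also contains the refinement
\begin{equation}\label{eq:old}
\beta_{m,d}\ge\Big(1-\frac1{m\sin(\pi/2m)}\Big)^{-1/2}=\beta_0+\Theta(m^{-2}).
\end{equation}
Xu, Xu and Zhang \cite{XXZ} related the case of $\R^2$ to Reinhardt's problem on polygons. They showed that \eqref{eq:old} is attained there if and only if $m$ has an odd factor greater than one. Universal bounds for intensity measurements and for positive semidefinite matrix sensing appear in \cite{PHH,SX}. The behaviour of random matrices at the injectivity threshold, which we do not consider, is studied in \cite{Shm,Hag}.

\subsubsection{Zonotopes and embeddings into $\ell_1$}
The space $\ell_2^n$ embeds into $\ell_1^m$ with distortion $1+\eps$ for $m=O(n/\eps^2)$ \cite{Gor}. Plan and Vershynin \cite{PV} recorded that it was not known whether this dependence on $\eps$ is optimal. For fixed $n$, Bourgain, Lindenstrauss and Milman \cite{BLM} proved the lower bound $c(n)\eps^{-2(n-1)/(n+2)}$; see also \cite{LWW,Li} for general subspaces of $L_p$. Those results concern two-sided approximation. We need a one-sided statement, which compares only the maximum of $\sum_j|b_j\cdot x|$ on the sphere with its mean. This is a form of the polarization problem of \cite{AN}.

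\subsection{Comparison to previous work}
\subsubsection{The general case}
To our knowledge, \eqref{eq:old} was the best lower bound over $\R$ for large $d$, and $\beta_0$ was the best over $\C$. Neither keeps $\beta_{m,d}$ away from $\beta_0$ when $m=Rd$ and $d\to\infty$. By \eqref{eq:main}, the gap in this regime has order $R^{-1/2}$ for large $R$.

\subsubsection{Gaussian matrices}
It is shown in \cite{XXX} that $Cd\,\eps^{-2}\log(1/\eps)$ Gaussian rows give $\beta_A\le\beta_0+\eps$. Standard chaining removes the logarithm, as it does for intensity measurements \cite{SX}. The new point is the converse: for $\eps\ge d^{-K}$, no matrix achieves this with fewer than $c_Kd\,\eps^{-2}$ rows.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $a\cdot b=a^Tb$. The uniform probability measure on a unit sphere is $\sigma$. Positive constants $c,C$ may change from line to line. We often use the \emph{Schur test}: if $\sup_\alpha\int|x_\alpha\cdot x_{\alpha'}|\,d\zeta(\alpha')\le L$, then
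\[
\Big\|\int x_\alpha x_\alpha^T\,d\zeta\Big\|\le L\qquad\text{and}\qquad\Big\|\int f(\alpha)x_\alpha\,d\zeta\Big\|^2\le L\int f^2\,d\zeta .
\]

\section{A sharp lower bound for $\beta_A$}

This section states our main result and reduces it to a problem about measures on a sphere.

\begin{theorem}\label{th:lower}
For every $K\ge1$ there is $c_K>0$ such that, for all $d\ge2$, $m\le d^K$ and $A\in\BH^{m\times d}$,
\[
\beta_A\ge\beta_0+c_K\sqrt{d/m}.
\]
\end{theorem}

Let $F_A(x,y)=\sum_j|a_j^*x||a_j^*y|$, and let $\max F_A$ be its maximum over orthonormal pairs. We use the following known facts.

\begin{lem}\label{lem:known}
We have $U_A=\|A\|$ and $L_A^2\ge\lambda_{\min}(A^*A)-\max F_A$. If $\beta_A<\infty$, then $B=A(A^*A)^{-1/2}$ satisfies $\beta_B\le\beta_A$. If $B^*B=\Id$, then $\beta_B^{-2}=1-\max F_B$.
\end{lem}

The bound on $L_A$ follows by expanding $\||Ax|-|Ay|\|^2$ for orthogonal $x,y$, which suffice by \cite[Theorem 1.1]{AAFG}. The last two statements are proved in \cite[Section 2.2]{XXZ}.

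Call a probability measure $\mu$ on $\mathbb S^{n-1}\subset\R^n$ \emph{$m$-generated} if it is supported on a union of $m$ subspaces of dimension at most two. Put
\[
h_\mu(x)=\int|a\cdot x|\,d\mu(a),\qquad \eps(\mu)=\max_{\|x\|=1}\frac{h_\mu(x)}{h_\sigma(x)}-1 .
\]
On the sphere $h_\sigma$ is a constant, equal to the mean of $h_\mu$.

\begin{lem}\label{lem:reduce}
Let $\beta_A<\infty$. Put $n=d-1$ if $\BH=\R$, and $n=2d-2$ if $\BH=\C$. There is an $m$-generated measure $\mu$ on $\mathbb S^{n-1}$ with $\beta_A\ge\beta_0+\eps(\mu)$. It has at most $m$ atoms in the real case, and it is a mixture of the uniform measures on at most $m$ great circles in the complex case.
\end{lem}

\begin{proof}
By Lemma \ref{lem:known} we may assume $A^*A=\Id$, so that $\sum_j\|a_j\|^2=d$. For $u$ uniform on the sphere of $\BH^d$ and $g$ standard Gaussian in $\BH$, we have $d\,\E|u_1||u_2|=(\E|g|)^2=\kappa_\BH$. Hence the mean of $F_A$ over orthonormal pairs is $\kappa_\BH$. Fix $y$ such that the mean of $F_A(\cdot,y)$ on the sphere of $y^\perp\cong\R^n$ is at least $\kappa_\BH$.

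On $y^\perp$ we have $F_A(x,y)=\sum_j|b_j^*x|$, where $b_j$ is the projection of $|a_j^*y|a_j$ onto $y^\perp$. In the complex case, $|b^*x|=\frac14\int_0^{2\pi}|\operatorname{Re}(e^{\mathrm it}b^*x)|\,dt$. So in both cases $F_A(\cdot,y)$ is a positive multiple of $h_\mu$ for a measure $\mu$ as stated. Therefore
\[
\beta_A^{-2}=1-\max F_A\le\beta_0^{-2}-\kappa_\BH\,\eps(\mu).
\]
The lemma follows from the convexity of $t^{-1/2}$, since $\kappa_\BH\beta_0^3/2\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We may assume $\beta_A<\infty$, so $m\ge d$. The measure in Lemma \ref{lem:reduce} is $2m$-generated, and $n\le2m\le n^{2K+1}$ for $d\ge3$. Theorem \ref{th:zon} below now gives the result for all $d$ that are large in terms of $K$.

Finitely many pairs $(m,d)$ remain. By compactness of $\{A:A^*A=\Id\}$, it is enough to show that $F_A$ is never constant on orthonormal pairs. Suppose $a_1\ne0$. Take $y=a_1/\|a_1\|$ and a unit vector $x\perp y$, and rotate the pair by an angle $t$ in its plane. Each summand of $F_A$ is the modulus of a smooth function of $t$, and the first one is $\|a_1\|^2|\sin t\cos t|$. So the resulting function $f$ satisfies $f(t)+f(-t)-2f(0)\ge2\|a_1\|^2|t|-O(t^2)$, and it is not constant.
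\end{proof}

\section{Estimate the maximum of $h_\mu$}\label{sec:zon}

The aim of this section is the following theorem. For an atomic $\mu$, it says that the circumradius of a zonotope exceeds half of its mean width by a definite factor.

\begin{theorem}\label{th:zon}
For every $K\ge2$ there are $c_K>0$ and $n_K$ with the following property. If $n\ge n_K$ and $n\le m\le n^K$, then every $m$-generated measure $\mu$ on $\mathbb S^{n-1}$ satisfies $\eps(\mu)\ge c_K\sqrt{n/m}$.
\end{theorem}

\begin{coro}
Let $n$ be large in terms of $K$, and let $\eps\ge n^{-K}$. If $\ell_2^n$ embeds linearly into $\ell_1^m$ with distortion $1+\eps$, then $m\ge c_Kn/\eps^2$.
\end{coro}

Indeed, this is trivial if $m\ge n^{2K+1}$. Otherwise the theorem applies, since the mean of $h_\mu$ is at least its minimum.

The idea of the proof is to perturb a Gaussian vector by a signed sum of the atoms of $\mu$. The sign of an atom $b$ is an oscillating function of the Gaussian vector in the direction $b$. This changes the law of $a\cdot x$ by about $\sqrt{n/m}$ when $a$ is an atom, and by much less for a typical $a$. Nearby atoms receive dependent signs. We cancel the second-order effect of this dependence exactly, by adjusting the covariance of an added noise. The computation uses Stein's method for locally dependent sums; see \cite{CS}.

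We begin with an energy estimate. For even $q$ put $\mathcal I_q(\mu)=\iint(a\cdot b)^q\,d\mu\,d\mu$. Then $\mathcal I_q(\mu)-\mathcal I_q(\sigma)=\|\int a^{\otimes q}\,d(\mu-\sigma)\|^2\ge0$, and
\begin{equation}\label{eq:sq}
\mathcal I_q(\sigma)=\prod_{j=0}^{q/2-1}\frac{2j+1}{2j+n}\le\min\big\{(q/n)^{q/2},\ (n/q)^{(n-1)/2}\big\}.
\end{equation}

\begin{lem}\label{lem:energy}
Write $t\arcsin t=\sum_{q\ge2\text{ even}}\alpha_qt^q$, so that $\alpha_2=1$, $\alpha_4=1/6$ and $\alpha_q\ge cq^{-3/2}$. If $\eps(\mu)\le1$, then
\[
\sum_q\alpha_q\big(\mathcal I_q(\mu)-\mathcal I_q(\sigma)\big)\le5\eps(\mu)/n .
\]
\end{lem}

\begin{proof}
Let $\kappa\le n^{-1/2}$ be the value of $h_\sigma$ on the sphere. The vector $u_x=\int\operatorname{sgn}(a\cdot x)\,a\,d\mu$ satisfies $u_x\cdot y\le h_\mu(y)$ for all $y$. Hence $\|u_x\|\le(1+\eps(\mu))\kappa$. For Gaussian $x$ we have $\E\|u_x\|^2=\frac2\pi\sum_q\alpha_q\mathcal I_q(\mu)$. For $\mu=\sigma$ this equals $\kappa^2$. Subtracting gives the lemma.
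\end{proof}

\subsection{An auxiliary measure}
Put $R=m/n$ and $\eps=\eps(\mu)$. Enlarging $m$ and $n_K$, we may assume that $R$ is large in terms of $K$. We may also assume $\eps\le R^{-1/2}$. Set
\[
\theta=R^{-1/(24K)},\qquad\Delta=R^\delta .
\]
In the rest of this section and in the appendices, constants may depend on $K$. We write $X\lap Y$ for $X\le C\Delta^{C_0}Y$. The exponent needed in each of the finitely many estimates of this form is an absolute constant, independent of $K$ and $\delta$. We let $C_0$ be the largest one and fix $\delta=1/(48K(C_0+1))$. Then, for large $R$,
\begin{equation}\label{eq:conv}
X\lap\theta\quad\Longrightarrow\quad X\le R^{-1/(50K)}\Delta^{-1}.
\end{equation}
Let $M=\int aa^T\,d\mu$.

\begin{lem}\label{lem:measure}
There are an orthogonal projection $P$ with $\|PMP\|\le2/n$, a measure $\tau$ of mass at most one on the unit ball of the range of $P$, numbers $\omega>0$ and $w\ge c/m$, and positive integers $q,k\le C$ with $k\ge8q/\delta$ and $k\equiv1\pmod4$, such that the following hold.
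\begin{enumerate}
\item[(a)] For all $\|u\|\le1$,
\[
\int(u\cdot b)^2d\tau\le\frac2n,\qquad\int|u\cdot b|^3d\tau\le\frac{C\theta^2}n,\qquad\int(u\cdot b)^{2q}d\tau\le w .
\]
\item[(b)] We have $\omega^2w\lap n$ and $\omega w\lap\theta$. The matrix $\Sigma=\iint\sinh^k(b\cdot b')\,bb'^T\,d\tau\,d\tau$ satisfies $\omega^2\|\Sigma\|\le1$.
\item[(c)] Let $\Gamma(a)=\omega\int(a\cdot b)^{k+1}d\tau(b)$ and $\gamma=\int\Gamma\,d\mu$. Then $\gamma\ge cR^{-1/2}$ and $\omega w\lap\gamma$.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{app:measure}. When $\mu$ consists of well-separated atoms of equal mass, $\omega$ is about $\sqrt{nm}$ and $w$ is about $1/m$.

Put $\varrho=\Delta^{-1/(2q)}$, so that $\varrho^{k/2}\le R^{-2}$. Write $b\sim b'$ if $|b\cdot b'|\ge\varrho$. Let $\zeta$ be the restriction of $\omega^2\,\tau\otimes\tau$ to the pairs $\bb=(b_1,b_2)$ with $b_1\sim b_2$. By (a) and (b),
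\begin{equation}\label{eq:deg}
\tau\{b':b'\sim b\}\le\Delta w,\qquad\text{and both marginals of $\zeta$ are }\lap n\tau .
\end{equation}

\subsection{A perturbed Gaussian vector}
Let $z_1,\dots,z_k$ be independent standard Gaussian vectors in $\R^n$. We call them \emph{blocks}. For $\|b\|\le1$ define the bounded functions
\[
\varphi_b(z)=e^{\|b\|^2/2}\sin(b\cdot z),\qquad\psi_b=\prod_{i=1}^k\varphi_b(z_i).
\]
They satisfy $\E\,\varphi_b(z_i)\varphi_{b'}(z_i)=\sinh(b\cdot b')$. The perturbation and its local covariance are
\[
v=\omega\int\psi_b\,b\,d\tau(b),\qquad Q=\int\psi_{b_1}\psi_{b_2}\,b_1b_2^T\,d\zeta .
\]
Let $u_\bb=\varphi_{b_1}\varphi_{b_2}-\sinh(b_1\cdot b_2)$, an even function of mean zero. Then $Q=\sum_{I\subset[k]}Q_I$, where
\[
Q_I=\int\sinh^{k-|I|}(b_1\cdot b_2)\prod_{i\in I}u_\bb(z_i)\;b_1b_2^T\,d\zeta .
\]
The symmetric matrices $Q_i=Q_{\{i\}}$ may have large eigenvalues. We damp these by
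\[
\Pi_i=Q_i^2(\Id+Q_i^2)^{-1},\qquad W=\Id-\sum_{i=1}^k\Pi_i .
\]
Note that $\Pi_i$ depends only on the block $z_i$, and that $\|W\|\le k+1$.

\begin{lem}\label{lem:spec}
For every unit vector $a$ we have $\E\|\Pi_ia\|\lap\theta$. Moreover, there are a constant $C_1$ and a symmetric matrix $\widehat Q$, depending on the blocks, with $\|\widehat Q\|\le C_1$ and
\[
\int\err(a)\,d(\mu+\sigma)(a)\le R^{-2},\qquad\text{where }\err(a)=\E\,|a^T(WQW-\widehat Q)a| .
\]
\end{lem}

The proof is given in Appendix \ref{app:spec}. Fix a smooth function $\chi:\R\to[1,3]$ with bounded derivatives and with $\chi(y)=2-y$ for $|y|\le1/2$. Let
\[
\Psi(x,y)=\E\,\big|x+\sqrt{\chi(y)}\,g\big|,\qquad g\sim\mathcal N(0,1).
\]
Every derivative of $\Psi$ of positive order is bounded, and $\Psi_y=\frac12\chi'\Psi_{xx}$. For a unit vector $a$ put
\[
t=a\cdot\sum_iz_i,\qquad X=a^TWv,\qquad Y=a^TWQWa,\qquad f_a(s)=\E\,\Psi(t+sX,s^2Y).
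\]

\begin{lem}\label{lem:stein}
There are a constant $s_0\in(0,1)$ with $s_0^2C_1\le1/4$ and a number $\mathcal R\lap\theta\omega w$ such that, for all unit vectors $a$ and all $0\le s\le s_0$,
\[
c\,\Gamma(a)-C\err(a)-\mathcal R\ \le\ f_a'(s)\ \le\ C\,\Gamma(a)+C\err(a)+\mathcal R .
\]
\end{lem}

The proof is given in Appendix \ref{app:stein}.

\subsection{Proof of Theorem \ref{th:zon}}
Let $\lambda=(1+\eps)\sigma-\mu$. By the definition of $\eps$, we have $\int|a\cdot x|\,d\lambda(a)\ge0$ for every $x\in\R^n$. Apply this to
\[
x=\sum_iz_i+s_0Wv+(2\,\Id-s_0^2\widehat Q)^{1/2}z_0,
\]
where $z_0$ is a further independent standard Gaussian vector. The mean of $|a\cdot x|$ over $z_0$ is $\Psi(t+s_0X,s_0^2a^T\widehat Qa)$. Since $\Psi_y$ is bounded, Lemma \ref{lem:spec} gives
\[
\int f_a(s_0)\,d\lambda\ge-CR^{-2}.
\]
The value $f_a(0)=\sqrt{2(k+2)/\pi}$ does not depend on $a$, so $\int f_a(0)\,d\lambda\le C\eps$.

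By \eqref{eq:sq}, and since $k\ge2K+1$ and $w\ge cn^{-K}$, we have $\int\Gamma\,d\sigma\le C\omega n^{-K-1}\le C\theta\omega w$. By Lemma \ref{lem:measure}(c) and \eqref{eq:conv}, both this quantity and $\mathcal R$ are at most $R^{-1/(50K)}\gamma$. Also $R^{-2}\le CR^{-3/2}\gamma$. Hence Lemma \ref{lem:stein} yields $\int f_a'(s)\,d\lambda\le-c\gamma$ on $[0,s_0]$. Integrating in $s$, we obtain
\[
C\eps\ge cs_0\gamma-CR^{-2}\ge c'R^{-1/2}.
\]
This proves the theorem.\qed

\section{Estimate the condition number for random matrices}

In this section we show that the rate and the range in Theorem \ref{th:lower} cannot be improved. All constants here are absolute.

\begin{theorem}\label{th:upper}
There is a constant $C_2$ such that the following hold for $m\ge C_2d$.
\begin{enumerate}
\item[(i)] A standard Gaussian matrix $A\in\BH^{m\times d}$ satisfies $\beta_A\le\beta_0+C\sqrt{d/m}$ with probability at least $1-e^{-d}$.
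\item[(ii)] We have $\beta_{m,d}\le\beta_0+C(\log d/\log m)^{1/3}\sqrt{d/m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u=(x,y)$ range over pairs of unit vectors. This set has $2^{-j}$-nets of cardinality $e^{Cd(j+1)}$. We chain along these nets, using Bernstein's inequalities \cite[Section 2.8]{Ver}.

(i) The variables $|a^*x||a^*y|$ have subexponential norm at most $C$, and their increments have subexponential norm at most $C\|u-u'\|$. A union bound at each level shows that, with probability at least $1-e^{-d}$,
\[
\sup_u\frac1m|F_A(u)-\E F_A(u)|\le C\sum_{j\ge0}2^{-j}\Big(\sqrt{\frac{d(j+1)}m}+\frac{d(j+1)}m\Big)\le C\sqrt{\frac dm}.
\]
Taking $x=y$ shows that the eigenvalues of $A^*A/m$ are $1+O(\sqrt{d/m})$. Taking $x\perp y$ gives $\max F_A/m\le\kappa_\BH+C\sqrt{d/m}$. Lemma \ref{lem:known} finishes the proof.

(ii) Let $\ell=\lfloor\log m/(20\log d)\rfloor$. By (i) we may assume that $\ell$ is large. Let $\mathcal P$ be the space of real polynomials of degree at most $\ell$ on the sphere of $\BH^d$. Let $e_1,\dots,e_N$ be an orthonormal basis of $\mathcal P$ in $L^2(\sigma)$. Then $\sum_re_r^2\equiv N$ by rotation invariance, and $\max(d,\ell)\le N\le(2d+1)^\ell\le m^{1/6}$.

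Put $f_u(a)=d\,|a^*x||a^*y|$, and let $g_u$ be the component of $f_u$ orthogonal to $\mathcal P$. We have $\|\nabla f_u\|_{L^2}^2\le4d$, and the Laplace eigenvalues on $\mathcal P^\perp$ are at least $\ell d$. So $\|g_u\|_{L^2}\le2/\sqrt\ell$. The map $u\mapsto g_u$ is $C$-Lipschitz into $L^2$. As a map into $L^\infty$, it is bounded by $CN$ and is $CN$-Lipschitz.

Let $\mu_m$ be the empirical measure of $m$ independent uniform points $a_j$. Chaining gives
\[
\E\sup_u\Big|\int g_u\,d\mu_m\Big|\le C\sum_{j\ge0}\Big(\min(\ell^{-1/2},2^{-j})\sqrt{\frac{d(j+1)}m}+2^{-j}\frac{Nd(j+1)}m\Big)\le C\ell^{-1/3}\sqrt{\frac dm}.
\]
The same bound holds for each of the mean-zero families $e_rg_u/\sqrt N$.

The Gram matrix of the $e_r$ in $L^2(\mu_m)$ has mean square Frobenius distance at most $N^2/m$ from $\Id$. Also $\E\sum_r(\int e_r\,d(\mu_m-\sigma))^2\le N/m$. By Markov's inequality, we can fix the points so that all these bounds hold up to constant factors, with those for $e_rg_u$ summed over $r$.

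Solving the Gram system gives $p\in\mathcal P$ such that $(1-p)\mu_m$ and $\sigma$ agree on $\mathcal P$, with $\|p\|_{L^2}\le C\sqrt{N/m}$. In particular $|p|\le CN/\sqrt m\le1$. The vectors $\sqrt{d(1-p(a_j))/m}\;a_j$ therefore define a matrix $A$ with $A^*A=\Id$. For orthonormal pairs $u$,
\[
F_A(u)-\kappa_\BH=\int g_u\,d\mu_m-\int pg_u\,d\mu_m\le C\Big(\ell^{-1/3}+\frac{N^2}{\sqrt m}\Big)\sqrt{\frac dm}\le C\ell^{-1/3}\sqrt{\frac dm}.
\]
We conclude by Lemma \ref{lem:known}.
\end{proof}

\section{Lower bounds for a superpolynomial number of measurements}

\begin{theorem}\label{th:beyond}
Let $A\in\BH^{m\times d}$.
\begin{enumerate}
\item[(i)] If $d\ge3$, then $\beta_A\ge\beta_0+c\,m^{-1-1/(d-2)}$, where $c>0$ is absolute.
\item[(ii)] For every $\eta>0$ there is $c_\eta>0$ such that $\beta_A\ge\beta_0+c_\eta m^{-1/2-\eta}$ whenever $m\le e^{c_\eta d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
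Assume $\beta_A<\infty$. Take $\mu$ from Lemma \ref{lem:reduce}, and assume $\eps=\eps(\mu)\le1$. Put $\iota=0$ over $\R$ and $\iota=1$ over $\C$. Keeping only the pairs on the same atom or circle gives $\mathcal I_q(\mu)\ge cq^{-\iota/2}/m$ for even $q\ge2$.

(i) By \eqref{eq:sq}, $\mathcal I_q(\sigma)$ is at most half of this lower bound when $q\ge q_*=Cn\,m^{2/(n-1-\iota)}$. Lemma \ref{lem:energy} then gives
\[
\eps\ge c\,\frac nm\,q_*^{-(1+\iota)/2}\ge c\,m^{-1-1/(d-2)},
\]
because $n-1-\iota=(1+\iota)(d-2)$.

(ii) Consider $\nu(x)=(1+\eps)h_\sigma(x)-h_\mu(x)\ge0$ on Gaussian space. It satisfies $\|\nu\|_{L^1}\le\eps$ and $\|\nu\|_{L^2}\le3$. For even $q\ge2$, the square of the $q$-th normalized Hermite coefficient of $|t|$ is at least $cq^{-5/2}$. So the component $\nu_q$ of $\nu$ of Hermite degree $q$ satisfies
\[
\|\nu_q\|_{L^2}^2\ge cq^{-5/2}\big(\mathcal I_q(\mu)-\mathcal I_q(\sigma)\big).
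\]
For $0<\xi<1/4$, hypercontractivity \cite{Nel} and H\"older's inequality give
\[
\|\nu_q\|_{L^2}\le\xi^{-q/2}\|\nu\|_{L^{1+\xi}}\le3\xi^{-q/2}\eps^{1-2\xi}.
\]
Let $q$ be the least even integer above $\xi\log m/\log(1/\xi)$. Suppose $d\le m\le e^{c'd}$ with $c'$ small in terms of $\xi$. Then $d$ is large, $q/n$ is small, and \eqref{eq:sq} gives $\mathcal I_q(\sigma)\le m^{-2}$. Hence $\eps^{1-2\xi}\ge c(\xi)m^{-1/2-\xi}$. It remains to take $\xi$ small in terms of $\eta$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:measure}}\label{app:measure}

Since $\eps$ and $1/n$ are at most $\theta^{12}$, Lemma \ref{lem:energy} gives
\[
\|M-\Id/n\|_F^2\le5\eps/n,\qquad\mathcal I_4(\mu)\le C\theta^{12}/n .
\]
Let $P_0$ project onto the eigenvectors of $M$ with eigenvalue at most $2/n$. Its kernel has dimension at most $5\eps n$. Any orthogonal projection $P$ whose kernel has dimension $r$ satisfies
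\begin{equation}\label{eq:ker}
\int\|a-Pa\|^2d\mu\le r/n+\sqrt r\,\|M-\Id/n\|_F\le4\sqrt{r/n}.
\end{equation}
Partition the support of $\mu$ into at most $63m$ cells of diameter at most $1/10$. If $a,a'$ lie in the same cell and $\|Pa\|\ge1/2$, then $Pa\cdot a'\ge1/5$.

We first select a set of points with a common local density. For even $r$ let $N_r(a)=\int(P_0a\cdot a')^r\,d\mu(a')$. This decreases in $r$, and $N_2\le2/n$. Moreover,
\[
\int N_4\,d\mu=\Big\|P_0^{\otimes4}\int a^{\otimes4}d\mu\Big\|^2\le\mathcal I_4(\mu).
\]
So there is a set of measure at least $1/2$ whose points lie in cells of mass at least $1/(400m)$ and satisfy $\|P_0a\|\ge1/2$ and $N_4(a)\le C\theta^{12}/n$. On this set $N_r\ge5^{-r}/(400m)$.

Let $q_0=6$, and let $q_{j+1}$ be the least integer above $9q_j/\delta$ that is congruent to $2$ modulo $4$. Put $j_0=\lceil2/\delta\rceil$. On our set, the values $N_{q_0},\dots,N_{q_{j_0}}$ lie in $[c/m,2/n]$. The endpoints of this interval have ratio at most $R^2\le\Delta^{j_0}$. So each point has an index $j<j_0$ with $N_{q_j}\le\Delta N_{q_{j+1}}$. By the pigeonhole principle, there are a subset $\mathcal G$ with $\mu(\mathcal G)\ge1/(2j_0^2)$, indices $q=q_j$ and $k+1=q_{j+1}$, and a number $w_0\ge c/m$ such that
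\[
w_0\le N_{k+1}\le N_q\le\Delta^2w_0=:w\qquad\text{on }\mathcal G .
\]

For a projection $P\le P_0$, let $\tau$ be the image of $\mu|_{\mathcal G}$ under $P$. The first bound in (a) is clear. The Schur test for the vectors $(P_0a)^{\otimes r}$ gives $\int(u\cdot b)^{2r}d\tau\le\sup_{\mathcal G}N_r$. With $r=q$ this is the third bound. The second follows from the case $r=4$ and H\"older's inequality between the exponents $2$ and $8$. Since $nw\lap\theta^{12}$, the bound $\omega w\lap\theta$ will follow from $\omega^2w\lap n$. We choose $P$ and $\omega$ in two cases.

\smallskip
\textbf{Case 1: $mw_0\ge\Delta^2$.} Take $P=P_0$. By (a) we have $\|\Sigma\|\le Cw/n$, so (b) holds with $\omega=c\sqrt{n/w}$. Finally,
\[
\gamma=\omega\int_{\mathcal G}N_{k+1}\,d\mu\ge c\,\omega w_0\ge c\sqrt{nw_0}/\Delta\ge cR^{-1/2},
\]
which gives (c).

\smallskip
\textbf{Case 2: $mw_0<\Delta^2$.} Regard $\Sigma$ as a function of $P$, and let
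\[
V(P)=\tr\Sigma=\iint(b\cdot b')\sinh^k(b\cdot b')\,d\tau\,d\tau .
\]
The integrand is nonnegative and comparable to $(b\cdot b')^{k+1}$. There are $c_1,c_2>0$ such that $V(P)\ge c_1/m$ whenever $\dim\ker P\le c_2n$. Indeed, by \eqref{eq:ker}, at least half of $\mathcal G$ then satisfies $\|Pa\|\ge1/2$. Keep only pairs of such points in a common cell, and apply the Cauchy--Schwarz inequality to the masses of the cells.

Write $\sinh^kx=\sum_r\xi_rx^r$ with $\xi_r\ge0$, and put $T_r=\int_{\mathcal G}a^{\otimes(r+1)}d\mu$. Then $V(P)=\sum_r\xi_r\|P^{\otimes(r+1)}T_r\|^2$. Let $u$ be a unit vector in the range of $P$. Removing $u$ from the first tensor factor only, we get
\[
V(P-uu^T)\le\sum_r\xi_r\big\|\big((P-uu^T)\otimes P^{\otimes r}\big)T_r\big\|^2=V(P)-u^T\Sigma u .
\]
Put $L=4/(c_1c_2)$ and start from $P_0$. As long as $\|\Sigma\|>LmV^2/n$, remove a top eigenvector of $\Sigma$. Each step raises $1/V$ by at least $Lm/n$. Since $1/V\le m/c_1$ while $\dim\ker P\le c_2n$, the process stops within $c_2n/4$ steps.

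For the final $P$ we have $V\ge c_1/m$ and $\|\Sigma\|\le LmV^2/n$. Take $\omega=V^{-1}\sqrt{n/(Lm)}$. Then $\omega^2\|\Sigma\|\le1$. Since $w\lap1/m$, we also have $\omega^2w\lap n$ and $\omega w\lap\omega V$. Finally, $k+1$ is even, so
\[
\gamma\ge\omega\iint(b\cdot b')^{k+1}d\tau\,d\tau\ge c\,\omega V\ge cR^{-1/2}.
\]
This proves (b) and (c).\qed

\section{Proof of Lemma \ref{lem:spec}}\label{app:spec}

For a random matrix $H$ and even $p\ge2$, put $\|H\|_p=(\E\tr(HH^T)^{p/2})^{1/p}$. Let $H$ be a smooth function, of mean zero, of a standard Gaussian vector. Combining the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} with the noncommutative Khintchine inequality \cite{LP} gives
\begin{equation}\label{eq:poin}
\|H\|_p\le C_p\max\big\{\|(\partial_1H,\dots,\partial_nH)\|_p,\ \|(\partial_1H^T,\dots,\partial_nH^T)\|_p\big\}.
\end{equation}
Thus the new index joins either the column indices or the row indices. Iterating such a bound and estimating the resulting \emph{flattenings} is a standard device; see \cite{BLNH}. If $H$ is even and of mean zero in a block, its gradient in that block is odd. So \eqref{eq:poin} can be applied twice in that block.

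We first bound some flattenings. Let $x_\bb$ be a tensor product of $r\ge1$ factors, each equal to $b_1$ or $b_2$ according to a fixed pattern. Then
\begin{equation}\label{eq:gram}
\Big\|\int x_\bb x_\bb^T\,d\zeta\Big\|\lap\begin{cases}1,&r\ge1,\\ \theta^2,&r\ge3.\end{cases}
\end{equation}
For $r=1$ this follows from \eqref{eq:deg} and Lemma \ref{lem:measure}(a). Further factors of norm at most one cannot increase the left side. For $r\ge3$, the quantity $|x_\bb\cdot x_{\bb'}|$ is at most $\sum_{i,j}|b_i\cdot b_j'|^3$, and the Schur test applies.

Now let $T=\int c(\bb)\,x_\bb y_\bb^T\,d\zeta$, where $|c(\bb)|\le C$ and $x_\bb,y_\bb$ have $r,r'\ge1$ factors. Call $(r,r')$ the \emph{type} of $T$. By \eqref{eq:gram}, the Cauchy--Schwarz inequality, and the fact that $\zeta$ has mass $\lap n$,
\begin{equation}\label{eq:flat}
\|T\|\lap1,\qquad\|T\|_F^2\lap n,\qquad\text{and}\qquad\|T\|\lap\theta\ \text{ if }\max(r,r')\ge3 .
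\end{equation}
The Hessian of $u_\bb$ is a combination of the tensors $b_i\otimes b_j$ with bounded coefficients. Applying \eqref{eq:poin} twice to the vector $Q_ia$ and using type $(3,1)$, we obtain $\E\|\Pi_ia\|\le\E\|Q_ia\|\lap\theta$. This is the first assertion.

Fix an even $p\ge300K$. We claim that
\begin{equation}\label{eq:claim}
\|H\|_p^p\le CnR^{-4}\qquad\text{for }H=Q_I\ (|I|\ge2)\quad\text{and}\quad H=Q_iQ_{i'}\ (i\ne i').
\end{equation}
In both cases $H$ is even and of mean zero in each of two blocks. Apply \eqref{eq:poin} twice in each. This bounds $\|H\|_p$ by the norms of boundedly many flattenings $T$ with six indices. Since $\tr(TT^T)^{p/2}\le\|T\|^{p-2}\|T\|_F^2$, by \eqref{eq:conv} it is enough to show that $\|T\|\lap\theta$ and $\|T\|_F^2\lap n$.

For $H=Q_I$ this is \eqref{eq:flat}, since $r+r'=6$. For $H=Q_iQ_{i'}$ we have
\[
T=\iint c(\bb)c'(\bb')\,(b_2\cdot b_1')\,(x_\bb\otimes x'_{\bb'})(y_\bb\otimes y'_{\bb'})^T\,d\zeta\,d\zeta=(T_1\otimes\Id)(\Id\otimes T_2),
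\]
where
\[
T_1=\int c\,x_\bb(y_\bb\otimes b_2)^T\,d\zeta,\qquad T_2=\int c'\,(b_1'\otimes x'_{\bb'})\,(y'_{\bb'})^T\,d\zeta .
\]
Each of $T_1,T_2$ has four indices, and $y_\bb$ or $x'_{\bb'}$ may be an empty product. The Frobenius norm does not depend on the flattening. Choosing the one with $T=T_1T_2$ gives $\|T\|_F^2\lap n$. By \eqref{eq:flat}, we also have $\|T\|\lap\theta$ unless $T_1$ and $T_2$ both have type $(2,2)$.

In that remaining case $y_\bb$ and $x'_{\bb'}$ are single vectors. For unit tensors $S,S'$, the Cauchy--Schwarz inequality gives
\[
|S^TTS'|^2\le C\iint|b_2\cdot b_1'|\,S(x_\bb,x'_{\bb'})^2\,d\zeta\,d\zeta\ \cdot\iint|b_2\cdot b_1'|\,S'(y_\bb,y'_{\bb'})^2\,d\zeta\,d\zeta .
\]
By \eqref{eq:deg} and the third moment bound in Lemma \ref{lem:measure}(a), the inner integral over $\bb'$ in the first factor is $\lap\theta^2\|S(x_\bb,\cdot)\|^2$. By \eqref{eq:gram}, the first factor is then $\lap\theta^2$. The second factor is treated symmetrically. This proves \eqref{eq:claim}.

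We can now decompose $WQW$. By Lemma \ref{lem:measure}, $\|Q_\emptyset-\omega^2\Sigma\|\le C\omega^2w\varrho^{k-2q}/n\le1$, so $\|Q_\emptyset\|\le2$. Also $\|(\Id-\Pi_i)Q_i(\Id-\Pi_i)\|\le1$. Define $Q^\sharp$ by
\[
WQW=WQ_\emptyset W+\sum_i(\Id-\Pi_i)Q_i(\Id-\Pi_i)+Q^\sharp .
\]
Each term of $Q^\sharp$ is one of the matrices in \eqref{eq:claim}, multiplied on both sides by matrices of bounded norm. Hence $\|Q^\sharp\|_p^p\le CnR^{-4}$, while $\|WQW-Q^\sharp\|\le C_1-1$ for a suitable $C_1$.

Let $\widehat Q$ be obtained by clipping the eigenvalues of $WQW$ to $[-C_1,C_1]$, and put $D=WQW-\widehat Q$. Weyl's inequality for singular values gives
\[
\tr|D|\le\sum_j(s_j(Q^\sharp)-1)_+\le\tr|Q^\sharp|^p .
\]
Since $D=PDP$ and $\|PMP\|\le2/n$, we have $\int|a^TDa|\,d(\mu+\sigma)\le3\tr|D|/n$. Taking expectations completes the proof.\qed

\section{Proof of Lemma \ref{lem:stein}}\label{app:stein}

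We have $f_a'(s)=\E[X\Psi_x+sY\chi'\Psi_{xx}]$, with $\chi'=-1$ unless $s^2|Y|>1/2$. In that event $|Y|>2C_1$, and so $|Y|\le2|Y-a^T\widehat Qa|$. Therefore
\begin{equation}\label{eq:fprime}
f_a'(s)=\E[X\Psi_x-sY\Psi_{xx}]+O(\err(a)),
\end{equation}
where the derivatives of $\Psi$ are evaluated at $(t+sX,s^2Y)$. We divide the rest of the proof into four steps.

\smallskip
\textbf{Step 1: removing the neighbours.} Put $\alpha(b)=\omega\,Wa\cdot b$, so that $X=\int\alpha(b)\psi_b\,d\tau$. For fixed $b$, define $v^b$ and $Q^b$ in the same way as $v$ and $Q$, with $\tau$ restricted to $\{b':b'\not\sim b\}$. Keeping $W$ unchanged, let
\[
X^b=a^TWv^b,\qquad Y^b=a^TWQ^bWa,\qquad H^b=\Psi_x(t+sX^b,s^2Y^b).
\]
The definition of $Q$ gives the exact identity $\int\alpha(b)\psi_b\,(X-X^b)\,d\tau(b)=Y$. By Taylor's formula,
\[
\Big|X\Psi_x-sY\Psi_{xx}-\int\alpha(b)\psi_bH^b\,d\tau\Big|\le C\int|\alpha(b)|\big((X-X^b)^2+|Y-Y^b|\big)\,d\tau .
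\]
The right side is at most $C\iiint_{b'\sim b\sim b''}|\alpha(b)\alpha(b')\alpha(b'')|$. By \eqref{eq:deg} and the arithmetic--geometric mean inequality, this is at most
\begin{equation}\label{eq:third}
C(\Delta w)^2\int|\alpha|^3d\tau\le C(\Delta w)^2\omega^3\theta^2/n\lap\theta\omega w .
\end{equation}

\smallskip
\textbf{Step 2: derivatives in the direction $b$.} From now on $\partial_i$ is the derivative in the block $z_i$ along $b$, and $\partial_I=\prod_{i\in I}\partial_i$. For $h\in\C^n$ define a seminorm by
\[
\vartheta_b(h)^2=n\int|h\cdot b'|^2(b\cdot b')^2\,d\tau(b')+\int|h\cdot b_2|^2(b\cdot b_1)^2\,d\zeta .
\]
Lemma \ref{lem:measure}(a) and \eqref{eq:deg} give
\begin{equation}\label{eq:vth}
\vartheta_b(h)\lap\theta\|h\|,\qquad\int\vartheta_b(h)^2\,d\tau(b)\lap\|h\|^2/n .
\end{equation}
For nonempty $J\subset[k]$, the Cauchy--Schwarz inequality with respect to $\zeta$ gives
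\begin{equation}\label{eq:dQ}
\|Q^b\|\lap1,\qquad\|(\partial_JQ^b)h\|\lap\varrho^{|J|-1}\vartheta_b(h),\qquad\|(\partial_iQ_i)h\|\lap\vartheta_b(h).
\end{equation}

Next, fix a real vector $h$ and an even $p$, and condition on any two blocks. We claim that
\begin{equation}\label{eq:dv}
\|h\cdot v^b\|_{L^p}\lap\|h\|,\qquad\|h\cdot\partial_Jv^b\|_{L^p}\lap\varrho^{|J|-1}\vartheta_b(h)\quad(J\neq\emptyset),
\end{equation}
where only the constant $C$ depends on $p$. Indeed, $h\cdot\partial_Jv^b$ is the integral over $b'\not\sim b$ of $\omega(h\cdot b')(b\cdot b')^{|J|}$ times a bounded product of sines and cosines. If $|J|\le k/2$, it is odd in at least $2q$ of the free blocks. Apply \eqref{eq:poin} once in each of $2q$ such blocks, and then the Schur test to the vectors $b'^{\otimes2q}$. This bounds the square of the $L^p$ norm by
\[
C_p\,\omega^2w\int_{b'\not\sim b}(h\cdot b')^2(b\cdot b')^{2|J|}\,d\tau(b'),
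\]
which gives \eqref{eq:dv}. If $|J|>k/2$, use the Cauchy--Schwarz inequality directly, together with $\int_{b'\not\sim b}(b\cdot b')^{2|J|-2}d\tau\le\Delta w\varrho^{2|J|-2}$.

We also need the derivatives of $W$. Let $G_i=(\Id+\mathrm iQ_i)^{-1}$, so that $\|G_i\|\le1$ and $\Pi_i=\Id-\operatorname{Re}G_i$. Put
\[
\Theta_i=\vartheta_b(a)+\vartheta_b(G_ia),\qquad\Theta=\sum_i\Theta_i .
\]
The variable $\Theta_i$ depends only on $z_i$, and $\vartheta_b(\Pi_ia)\le\Theta_i$. The identity $\partial_iG_i=-\mathrm iG_i(\partial_iQ_i)G_i$ and \eqref{eq:dQ} give $\|\partial_i\Pi_ia\|\lap\Theta_i$. Mixed derivatives of $W$ in two different blocks vanish. By \eqref{eq:vth}, we have $\Theta\lap\theta$ and $\int\Theta^2d\tau(b)\lap1/n$ pointwise.

Now apply the product rule to $X^b$ and $Y^b$. Each term of $\partial_IX^b$ has the form $h\cdot\partial_Jv^b$, where $h$ is one of $a$, $\Pi_ia$, $\partial_i\Pi_ia$ up to sign. Such an $h$ depends on a single block, so \eqref{eq:dv} applies conditionally on that block and any other. The terms of $\partial_IY^b$ are bounded pointwise by \eqref{eq:dQ}. By \eqref{eq:conv}, any extra factor that is $\lap\theta$ is at most $\varrho$. For $I\ne\emptyset$ we obtain
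\[
|\partial_IX^b|+|\partial_IY^b|\lap\Theta\,\varrho^{|I|-1}\,\Xi_I,\qquad\text{where }\E[\Xi_I^p\mid z_j]\le C_p\text{ for all $j$ and $p$}.
\]

Consider a product of such derivatives, of total order $r$. Use $\Theta\lap\theta$ and \eqref{eq:conv} in all factors but one. The product is then $\lap\Theta\varrho^{r-1}\Xi$, where $\Xi$ again has bounded conditional moments. Conditioning on one block at a time gives $\E\,\Theta^2\Xi^2\le C\sum_j\E\,\Theta_j^2\Xi^2\le C\,\E\,\Theta^2$. Since $\partial_it=a\cdot b$, the chain rule yields
\begin{equation}\label{eq:chain}
\partial_IH^b=(a\cdot b)^{|I|}\,\partial_x^{|I|+1}\Psi(t+sX^b,s^2Y^b)+\mathcal E_I,\qquad\|\mathcal E_I\|_{L^2}\lap\|\Theta\|_{L^2}\,(|a\cdot b|+\varrho)^{|I|-1}.
\end{equation}
Let $|I|\ge k-1$, and let $h$ be any random vector with $\|h\|\le1$ that does not depend on $b$. Then
\begin{equation}\label{eq:EI}
\begin{aligned}
\int\E\,|h\cdot b|\,|\mathcal E_I|\,d\tau
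&\lap\theta\int|a\cdot b|^{k-2}d\tau+\varrho^{k-2}\Big(\E\!\int(h\cdot b)^2d\tau\Big)^{1/2}\Big(\E\!\int\Theta^2d\tau\Big)^{1/2}\\
&\lap\theta w+R^{-2}/n\lap\theta w .
\end{aligned}
\end{equation}

\smallskip
\textbf{Step 3: integration by parts.} For a smooth function $H$ of one block $z$, bounded together with its gradient, Gaussian integration by parts gives
\[
\frac d{dr}\E\big[e^{r^2\|b\|^2/2+\mathrm irb\cdot z}H\big]=\mathrm i\,\E\big[e^{r^2\|b\|^2/2+\mathrm irb\cdot z}\,b\cdot\nabla H\big].
\]
Integrate over $0\le r\le1$ and take imaginary parts. This yields
\[
\E[\varphi_bH]=\E[\widetilde\varphi_b\;b\cdot\nabla H],\qquad\widetilde\varphi_b(z)=\int_0^1e^{r^2\|b\|^2/2}\cos(rb\cdot z)\,dr,
\]
and $\widetilde\varphi_b$ is bounded.

Write $\alpha(b)=\omega\,a\cdot b-\omega\sum_i\Pi_ia\cdot b$. For the term containing $\Pi_i$, integrate by parts in the $k-1$ blocks other than $z_i$. By \eqref{eq:chain}, \eqref{eq:EI} and Lemma \ref{lem:spec},
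\[
\omega\int\big|\E[(\Pi_ia\cdot b)\psi_bH^b]\big|\,d\tau\lap\omega w\,\E\|\Pi_ia\|+\theta\omega w\lap\theta\omega w .
\]
For the term $\omega\,a\cdot b$, integrate by parts in all $k$ blocks. Combining this with \eqref{eq:fprime}, \eqref{eq:third}, \eqref{eq:chain} and \eqref{eq:EI}, we find
\begin{equation}\label{eq:final}
\Big|f_a'(s)-\omega\int(a\cdot b)^{k+1}g_{a,b}(s)\,d\tau(b)\Big|\le C\err(a)+\mathcal R,\qquad\mathcal R\lap\theta\omega w,
\end{equation}
where
\[
g_{a,b}(s)=\E\Big[\prod_i\widetilde\varphi_b(z_i)\ \partial_x^{k+1}\Psi(t+sX^b,s^2Y^b)\Big].
\]

\smallskip
\textbf{Step 4: the sign of the coefficient.} Clearly $|g_{a,b}(s)|\le C$. We have $\Psi_{xx}(x,0)=\frac1\pi\int e^{-\xi^2+\mathrm i\xi x}d\xi$. Since $k\equiv1\pmod4$, a Gaussian computation gives
\[
g_{a,b}(0)=\frac1\pi\int_\R\xi^{k-1}e^{-\xi^2}\Big(e^{-\xi^2/2}\int_0^1\cosh(r\xi\,a\cdot b)\,dr\Big)^kd\xi\ \ge\ c .
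\]
Moreover, $|g_{a,b}(s)-g_{a,b}(0)|\le Cs\,\E(|X^b|+|Y^b|)$.

By Lemma \ref{lem:measure}(b), $\E(a\cdot v)^2=\omega^2a^T\Sigma a\le1$. By \eqref{eq:deg}, we have $\|v-v^b\|\lap\omega w\lap\theta$ and $|Y-Y^b|\lap\theta^2$. By \eqref{eq:dv} and Lemma \ref{lem:spec}, $\E|\Pi_ia\cdot v^b|\lap\theta$. Hence $\E|X^b|\le2$ and $\E|Y^b|\le C_1+1+\err(a)$. For a small enough constant $s_0$, it follows that
\[
g_{a,b}(s)\ge c/2-C\err(a)\qquad(0\le s\le s_0).
\]
Since $k+1$ is even and $\Gamma(a)\le\omega w\le1$, the lemma follows from \eqref{eq:final}.\qed

\begin{thebibliography}{99}
\bibitem{AG} R. Alaifari and P. Grohs, Phase retrieval in the general setting of continuous frames for Banach spaces, \emph{SIAM J. Math. Anal.} 49 (2017).
\bibitem{AAFG} W. Alharbi, S. Alshabhi, D. Freeman and D. Ghoreishi, Locality and stability for phase retrieval, \emph{Sampl. Theory Signal Process. Data Anal.} 22 (2024).
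\bibitem{AN} G. Ambrus and S. Nietert, Polarization, sign sequences and isotropic vector systems, \emph{Pacific J. Math.} 303 (2019), 385--399.
\bibitem{BW} R. Balan and Y. Wang, Invertibility and robustness of phaseless reconstruction, \emph{Appl. Comput. Harmon. Anal.} 38 (2015).
\bibitem{BCMN} A. S. Bandeira, J. Cahill, D. G. Mixon and A. A. Nelson, Saving phase: injectivity and stability for phase retrieval, \emph{Appl. Comput. Harmon. Anal.} 37 (2014).
\bibitem{BLNH} A. S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac and R. van Handel, Matrix chaos inequalities and chaos of combinatorial type, \emph{Proc. STOC}, 2025.
\bibitem{BLM} J. Bourgain, J. Lindenstrauss and V. Milman, Approximation of zonoids by zonotopes, \emph{Acta Math.} 162 (1989), 73--141.
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao, Normal approximation under local dependence, \emph{Ann. Probab.} 32 (2004).
\bibitem{Gor} Y. Gordon, Some inequalities for Gaussian processes and applications, \emph{Israel J. Math.} 50 (1985).
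\bibitem{Hag} C. E. H\"aggblom, Gaussian critical-threshold instability in real phase retrieval, arXiv:2609.28198.
\bibitem{Li} Y. Li, Optimal embeddings of constant-dimensional subspaces of $L^p$ into $\ell_p^N$, arXiv:2607.11747.
\bibitem{LWW} Y. Li, R. Wang and D. P. Woodruff, Tight bounds for the subspace sketch problem with applications, arXiv:1904.05543.
\bibitem{LP} F. Lust-Piquard, In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$, \emph{C. R. Acad. Sci. Paris} 303 (1986).
\bibitem{Nel} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973).
\bibitem{PHH} H. Peng, D. Han and M. Huang, The condition number in phase retrieval from intensity measurements, arXiv:2506.22053.
\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{PV} Y. Plan and R. Vershynin, Dimension reduction by random hyperplane tessellations, arXiv:1111.4452.
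\bibitem{Shm} Y. Shmalo, Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem, arXiv:2607.06249.
\bibitem{SX} M. Sun and Z. Xu, Optimal condition numbers in low-rank positive semidefinite matrix sensing, arXiv:2608.22418.
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{XXX} Y. Xia, Z. Xu and Z. Xu, Stability in phase retrieval: characterizing condition numbers and the optimal vector set, \emph{Math. Comp.} 94 (2025), 2931--2960.
\bibitem{XXZ} Z. Xu, Z. Xu and X. Zhang, Optimal frames for phase retrieval from edge vectors of optimal polygons, arXiv:2510.04099.
\end{thebibliography}
\end{document}
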